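\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{qst}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{fact}[thm]{Fact}
\numberwithin{equation}{section}
\setlist[enumerate]{label=(\arabic*),font=\upshape}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\K}{\mathcal K}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\covM}{\operatorname{cov}(\mathcal M)}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\baire}{\omega^\omega}

\newenvironment{claimproof}[1]{%
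  \renewcommand{\qedsymbol}{{\tiny Claim #1} $\square$}%
  \begin{proof}[Proof of Claim #1]}{\end{proof}}

\title{Closed Van Douwen Families, Summable Ideals and $P$-points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every tall summable ideal $\I$ admits a closed Van Douwen $\I$-MED family in $\omega^\omega$. Thus Raghavan's theorem that Van Douwen families are never analytic fails for some $F_\sigma$ $P$-ideals. If $\operatorname{cov}(\mathcal M)=\mathfrak c$, this closed set contains exactly one representative of each element of the ultrapower $\omega^\omega/\U$ for some $P$-point $\U$. No $P$-point of character less than $\mathfrak d$ has an analytic set of representatives. Hence the question of He, Luo and Zhang, whether some $P$-point $\U$ carries an analytic $\U^*$-MED family, is independent of ZFC, even assuming $\mathfrak d=\mathfrak c$. We also show that, among summable ideals, density ideals and fragmented ideals, only the tall summable ones admit analytic Van Douwen families.
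\end{abstract}

\maketitle

\section{Introduction}

Mathias showed that an infinite maximal almost disjoint family cannot be analytic \cite{Mathias}. Maximal eventually different (MED) families behave differently: they can be Borel, by Horowitz and Shelah \cite{HS}, and even closed, by Schrittesser \cite{Sch}. The obstruction returns when maximality is strengthened. Stepr\=ans proved that strongly maximal eventually different families are not analytic \cite{KSZ}. Raghavan proved the same for Van Douwen families, which are required to be maximal on every infinite set \cite{Rag}.

All these notions make sense modulo an ideal $\J$ on $\omega$. Closed $\J$-MED families are known to exist for many ideals, including all $\boldsymbol\Sigma^0_3$ ideals and all analytic $P$-ideals \cite{HZZ}, and Borel families can be made finitely productive \cite{Schem,HLZ}. A family is Van Douwen $\J$-MED if it remains maximal on every $\J$-positive set. When $\J$ is dual to an ultrafilter $\U$, this says that the family is a transversal for the ultrapower $\baire/\U$.

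He, Luo and Zhang \cite{HLZ} studied the definability of these stronger families. They ruled out analytic Van Douwen families in $\baire$ for $\mathcal{ED}$, $\mathcal{ED}_{\mathrm{fin}}$ and the ideals $\Fin^\alpha$. They also ruled out analytic transversals for Ramsey ultrafilters and their Fubini powers, and obtained a coanalytic transversal from $V=L$. They asked which coanalytic ideals admit an analytic Van Douwen family, no example being known, and whether a $P$-point can have an analytic transversal \cite[Questions 6.1 and 6.3]{HLZ}.

Our main result is that \emph{every tall summable ideal $\I$ admits a closed Van Douwen $\I$-MED family} (Theorem \ref{thm:main}). In particular, there is a closed set $\E\subseteq\baire$ with the following properties. Distinct members of $\E$ agree only on a set whose reciprocals have a finite sum. Every partial function whose domain has a divergent sum of reciprocals agrees with a member of $\E$ on a set where this sum still diverges. The family is also strongly maximal modulo $\I$: a single member catches any collection of fewer than $\covM$ partial functions, none of which is covered by finitely many members. So the theorems of Raghavan and Stepr\=ans both fail for $\I$.

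Strong maximality leads to ultrafilters. \emph{If $\covM=\mathfrak c$, then $\E$ is a transversal for $\baire/\U$ for some $P$-point $\U$} (Theorem \ref{thm:ppoint}). In the other direction, a $P$-point with an analytic transversal has character at least $\mathfrak d$ (Theorem \ref{thm:character}). There are no such $P$-points in the Miller model, although $P$-points exist there. This settles Question 6.3 of \cite{HLZ}: the statement is independent of $\mathsf{ZFC}+\mathfrak d=\mathfrak c$.

The same obstruction excludes analytic Van Douwen families for every ideal with a restriction that is a fragmented ideal or a density ideal (Theorem \ref{thm:negative}). Thus the ideal $\I_{1/n}$ has a closed Van Douwen family, while the density zero ideal has no analytic one. This answers Question 6.1 of \cite{HLZ} for summable, density and fragmented ideals. We do not obtain a characterization for all coanalytic ideals.

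Our result conflicts with one statement in the literature. By \cite[Proposition 3.6 and Theorem 3.11]{HLZ}, an infinite analytic Van Douwen $\I$-MED family yields an infinite analytic $\I$-MAD family. In \cite[Theorem 3.1 of the arXiv version]{BST} it is asserted that no $F_\sigma$ ideal has such a MAD family. The argument there is written for $\Fin$, with indications of the changes needed in general, and Theorem \ref{thm:main} shows that the general assertion is false. The cases of $\Fin^\alpha$, $\mathcal{ED}$ and $\mathcal{ED}_{\mathrm{fin}}$ have separate proofs \cite{ST,HLZ2} and are not affected.

Each member of our family is a sequence of finite blocks, and outside its blocks it codes its own initial segments, as in \cite{HS}. The code of the past determines which cardinalities are allowed in the next block. This is a variant of the coding of Maurey and Rosenthal \cite{MR}. A block is admitted if it has small overlap with the members constructed so far, which makes eventual difference easy. The work is in showing that admissible blocks exist. We first find a fractional block, by a separation argument in the style of Pt\'ak's lemma \cite{Ptak}, and then round it by the method of Beck and Fiala \cite{BF}. There are far too many members to round against all of them. The key point is a Bessel-type inequality (Claim \ref{claim:bessel}), which shows that only polynomially many need to be considered at each level.

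\section{Preliminaries}

\subsection{Notations}

Ideals on $\omega$ are proper and contain $\Fin$. We write $\J^+$ for the positive sets, $\J^*$ for the dual filter, and $A\subseteq_\J B$ for $A\setminus B\in\J$. A \textbf{restriction} of $\J$ is an ideal $\J\cap\mathcal P(Y)$ on a set $Y\in\J^+$. Ultrafilters are non-principal. For partial functions $f,g$ from $\omega$ to $\omega$, let
\[
\Eq(f,g)=\{d\in\dom f\cap\dom g:f(d)=g(d)\}.
\]

\begin{defn}
Let $\J$ be an ideal and $\E\subseteq\baire$.
\begin{enumerate}
\item $\E$ is \textbf{$\J$-eventually different} ($\J$-e.d.) if $\Eq(f,g)\in\J$ for all distinct $f,g\in\E$.
\item $\E$ is \textbf{Van Douwen $\J$-MED} (VD $\J$-MED) if it is $\J$-e.d.\ and for all $h\in\baire$ and $X\in\J^+$ there is $f\in\E$ with $X\cap\Eq(h,f)\in\J^+$.
\item For an ultrafilter $\U$, the family $\E$ is \textbf{$\U^*$-MED} if for each $h\in\baire$ there is exactly one $f\in\E$ with $\Eq(h,f)\in\U$.
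\item For $h\in\baire$ and $X\subseteq\omega$, we say that $h\res X$ \textbf{avoids $\E$ modulo $\J$} if there is no finite $F\subseteq\E$ with $X\subseteq_\J\bigcup_{f\in F}\Eq(h,f)$.
\end{enumerate}
\end{defn}

A VD $\J$-MED family is uncountable, since any countable family can be diagonalized against. The \textbf{character} of an ultrafilter is the least size of a base for it. For cardinal invariants see \cite{Blass}. We use the fact that fewer than $\covM$ dense subsets of a countable partial order can be met by one filter.

\subsection{Three classes of ideals}

For $w:\omega\to[0,\infty)$ with $\sum_dw(d)=\infty$, the \textbf{summable ideal} $\I_w$ consists of the sets $X$ with $\sum_{d\in X}w(d)<\infty$. It is an $F_\sigma$ $P$-ideal. It is tall if $w(d)\to0$, and otherwise one of its restrictions is a copy of $\Fin$.

Let $\langle B_n:n\in\omega\rangle$ be a partition of $\omega$ into finite sets. A \textbf{density ideal} has the form $\{X:\nu_n(X\cap B_n)\to0\}$, where $\nu_n$ is a measure on $B_n$. A \textbf{fragmented ideal} \cite{HRZ} has the form $\{X:\sup_n\varphi_n(X\cap B_n)<\infty\}$, where $\varphi_n$ is a submeasure on $B_n$. The ideals $\Fin$ and $\mathcal{ED}_{\mathrm{fin}}$ are fragmented.

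The following known results are needed only for the negative theorems.

\begin{fact}[\cite{Mazur}]\label{fact:mazur}
Every $F_\sigma$ ideal $\J$ equals $\{X:\varphi(X)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. Consequently the forcing $\mathcal P(\omega)/\J$ is $\sigma$-closed.
\end{fact}

\begin{fact}[{\cite[Claim 2.4]{Zap}}]\label{fact:zap}
An analytic ideal disjoint from a $P$-point $\U$ is contained in an $F_\sigma$ ideal disjoint from $\U$.
\end{fact}

\begin{fact}[\cite{BS}]\label{fact:miller}
In the Miller model, $\mathfrak d=\mathfrak c=\aleph_2$ and every $P$-point has character $\aleph_1$.
\end{fact}

\section{Closed Van Douwen Families for Summable Ideals}\label{sec:main}

Fix a tall summable ideal $\I=\I_w$. Replace $w(d)$ by $\max\{2^{-d},\min\{1,w(d)\}\}$ and round down to a power of $2$. This does not change $\I$. So we may assume that $\omega$ is partitioned into finite, possibly empty, \textbf{levels} $D_k$ for $k\in\omega$, with $w(d)=2^{-k}$ for $d\in D_k$. The \textbf{mass} of $A\subseteq\omega$ is $\mu(A)=\sum_{d\in A}w(d)$, and the mass of a partial function is the mass of its domain. For a finitely supported real-valued function $p$ we write
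\[
p(A)=\sum_{d\in A}p(d),\qquad \mu_p(A)=\sum_{d\in A}p(d)w(d).
\]

\subsection{Fractional sets and rounding}

\begin{lem}\label{lem:fractional}
Let $\K\subseteq\mathcal P(\omega)$ be compact and non-empty, with $C\cap C'\in\I$ for all distinct $C,C'\in\K$. Suppose that there is no finite $F\subseteq\K$ with $X\subseteq_\I\bigcup F$. Then for all $M,\eta>0$ there is $p:\omega\to[0,1]$, supported on a finite subset of $X$, such that
\[
\mu_p(\omega)=M\quad\text{and}\quad\mu_p(C)<\eta\ \text{ for all }C\in\K.
\]
\end{lem}

\begin{proof}
Let $\Lambda$ be the set of $p:\omega\to[0,1]$ which are supported on a finite subset of $X$ and satisfy $\mu_p(\omega)=M$. It is convex, and it is non-empty because $X\notin\I$. Suppose that the conclusion fails. Then the continuous functions $C\mapsto\mu_p(C)$, for $p\in\Lambda$, form a convex subset of $C(\K)$ disjoint from the open convex set $\{g:\max g<\eta\}$. A separating functional must be positive. So the Hahn--Banach and Riesz theorems give a Borel probability measure $\nu$ on $\K$ with
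\begin{equation}\label{eq:separation}
\sum_dp(d)w(d)\,\nu\{C:d\in C\}=\int\mu_p(C)\,d\nu(C)\geq\eta\qquad(p\in\Lambda).
\end{equation}
Put $\varepsilon=\eta/M$ and $Z=\{d\in X:\nu\{C:d\in C\}<\varepsilon\}$. By \eqref{eq:separation}, no member of $\Lambda$ is supported on $Z$. Hence $Z\in\I$.

Choose a finite $F\subseteq\K$ with $\sum_{C\notin F}\nu(\{C\})^2<\varepsilon^2/2$, and let $\K'=\K\setminus F$. As $b\to\infty$, the Borel sets
\[
\Omega_b=\{(C,C')\in\K'\times\K':\mu(C\cap C')\leq b\}
\]
increase to a set containing all off-diagonal pairs. Fix $b$ such that $(\K'\times\K')\setminus\Omega_b$ has $(\nu\times\nu)$-measure less than $\varepsilon^2/2$.

Let $Y=X\setminus(Z\cup\bigcup F)$. Every $d\in Y$ has $\nu\{C\in\K':d\in C\}\geq\varepsilon$. So the pairs $(C,C')\in\Omega_b$ with $d\in C\cap C'$ have measure at least $\varepsilon^2/2$. By Tonelli's theorem,
\[
\frac{\varepsilon^2}{2}\,\mu(Y)\leq\int_{\Omega_b}\mu(C\cap C')\,d(\nu\times\nu)\leq b.
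\]
Thus $Y\in\I$, and $X\subseteq_\I\bigcup F$. This contradicts the hypothesis.
\end{proof}

\begin{lem}\label{lem:rounding}
Let $D$ be finite and $p:D\to[0,1]$. Let $\mathcal A$ be a family of at most $N$ subsets of $D$ with $D\in\mathcal A$, and let $\mathcal S$ be a family of pairwise disjoint subsets of $D$. There is $Y\subseteq\{d:p(d)>0\}$ such that
\begin{enumerate}
\item $|Y|\geq p(D)-2N$;
\item $|Y\cap A|\leq p(A)$ for all $A\in\mathcal A$;
\item $|Y\cap\Delta|\leq p(\Delta)+1$ for all $\Delta\in\mathcal S$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $p>0$ on $D$. Consider the polytope of all $y\in[0,1]^D$ such that $y(A)=p(A)$ for $A\in\mathcal A$ and $y(\Delta)\leq\lceil p(\Delta)\rceil$ for $\Delta\in\mathcal S$. It contains $p$, so it has a vertex $y$. Let $Q=\{d:0<y(d)<1\}$.

Call $\Delta\in\mathcal S$ tight if it meets $Q$ and $y(\Delta)=\lceil p(\Delta)\rceil$. A tight set contains at least two points of $Q$, since $y(\Delta)$ is an integer. So at most $|Q|/2$ sets are tight. If $|Q|>N+|Q|/2$, there is a non-zero real vector $z$, supported on $Q$, whose sum vanishes on each member of $\mathcal A$ and each tight set. Then $y\pm\varepsilon z$ lie in the polytope for small $\varepsilon$, which is impossible for a vertex. Hence $|Q|\leq2N$, and $Y=\{d:y(d)=1\}$ is as required.
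\end{proof}

\subsection{Construction of the family}

A \textbf{piece at level $k$} is a partial function from $D_k$ to $\omega$, possibly empty. A \textbf{word} is a sequence $x$ of length $|x|\leq\omega$ such that $x(k)$ is a piece at level $k$ for each $k<|x|$. Fix an injection $\sharp$ from the countable set of finite words into $\{c\in\omega:c\geq4\}$. A word $x$ determines a function $f_x$ on $\bigcup_{k<|x|}D_k$: for $d\in D_k$,
\[
f_x(d)=
\begin{cases}
x(k)(d),&d\in\dom x(k),\\
\sharp(x\res(k+1)),&\text{otherwise}.
\end{cases}
\]

\begin{defn}
The \textbf{cuts} of a word $x$ are defined recursively. The first cut is $0$. If $m$ is a cut, the next one is the least $m'\leq|x|$ such that $\bigcup_{m\leq k<m'}x(k)$ has mass at least $1$, if there is such an $m'$. In that case this union is the \textbf{block} of $x$ beginning at $m$, and the block is \textbf{complete}. If there is no next cut, the block beginning at $m$ is $\bigcup_{m\leq k<|x|}x(k)$, and it is \textbf{incomplete}. In both cases the \textbf{color} of the block is $\sharp(x\res m)$.

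For $t\in\omega$, let $f_x^t$ be obtained from $f_x$ by deleting the domains of all blocks of color at most $t$.
\end{defn}

Different blocks of a word have different colors. If $u$ is an initial segment of $x$, then $f_u$ and $f_u^t$ are the restrictions of $f_x$ and $f_x^t$ to the levels below $|u|$.

For $c\in\omega$, let $R_c$ be the set of positive odd multiples of $2^c$, and let
\[
S_c=\{2^j:j\in R_c\}.
\]
The sets $R_c$ are pairwise disjoint.

\begin{defn}
A word $x$ is \textbf{regular} if, whenever a non-empty piece $x(k)$ is part of a block of color $c$, we have
\[
|x(k)|\in S_c\quad\text{and}\quad 2^{-k}|x(k)|\leq2^{-c}.
\]
\end{defn}

In a regular word every block has mass at most $2$, and a block of color $c$ has no non-empty piece at a level below $c$.

\begin{defn}\label{def:tree}
We define a tree $T$ of finite regular words by recursion on length. The empty word is in $T$. A regular word $v$ of length $k+1$ is in $T$ if $v\res k\in T$ and one of the following holds.
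\begin{enumerate}
\item $k+1$ is not a cut of $v$.
\item $k+1$ is a cut of $v$, and the block $\tau$ ending there, with color $t$, satisfies
\begin{equation}\label{eq:admissible}
\mu\bigl(\Eq(\tau,f_s^t)\bigr)\leq2^{-t}\quad\text{for every $s\in T$ of length $k$}.
\end{equation}
\end{enumerate}
Let $[T]$ be the set of infinite branches of $T$, and let $\E=\{f_x:x\in[T]\}$.
\end{defn}

Appending an empty piece creates no cut. Hence every member of $T$ extends to a branch.

\begin{prop}\label{prop:closed_ed}
The family $\E$ is closed in $\baire$ and $\I$-e.d.
\end{prop}

\begin{proof}
Suppose $x_n\in[T]$ and $f_{x_n}\to g$. For each $k$ and all large $n$, the piece $x_n(k)$ is a restriction of the finite function $g\res D_k$. So $\{x_n(k):n\in\omega\}$ is finite for each $k$, and a subsequence of $\langle x_n\rangle$ converges levelwise to some $x\in[T]$. Then $g=f_x$. Thus $\E$ is closed.

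Let $\tau$ be a complete block of color $t$ in some branch, with its last piece at level $k$, and let $z\in[T]$. The last piece has mass at most $2^{-t}$. Applying \eqref{eq:admissible} with $s=z\res k$, we get
\begin{equation}\label{eq:overlap}
\mu\bigl(\Eq(\tau,f_z^t)\bigr)\leq2^{1-t}.
\end{equation}

Now let $x,y\in[T]$ with $x\res m\neq y\res m$. Let $A$ be the union of the levels below $m$ and the domains of those blocks of $x$ and $y$ which are incomplete or begin before $m$. There are only finitely many such blocks, so $A\in\I$.

Take $d\in\Eq(f_x,f_y)\setminus A$, say $d\in D_k$. Since $\sharp(x\res(k+1))\neq\sharp(y\res(k+1))$, the point $d$ lies in the domain of a block of $x$ or of $y$. If it lies in one of each, the two colors differ, because both blocks begin at or after $m$. Among these one or two blocks, let $\tau$ have the least color $t$, and let $z\in\{x,y\}$ be the other word. Then $\tau$ is complete and $d\in\Eq(\tau,f_z^t)$. By \eqref{eq:overlap},
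\[
\mu\bigl(\Eq(f_x,f_y)\setminus A\bigr)\leq2\sum_t2^{1-t}<\infty.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:traces}
Let $h\in\baire$. Every set in the closure of $\{\Eq(h,f):f\in\E\}$ in $\mathcal P(\omega)$ either equals $\Eq(h,f)$ for some $f\in\E$ or belongs to $\I$.
\end{lem}

\begin{proof}
Let $C=\lim_n\Eq(h,f_{x_n})$ with $x_n\in[T]$. If $\{x_n(m):n\in\omega\}$ is finite for every $m$, then a subsequence converges levelwise to some $x\in[T]$, and $C=\Eq(h,f_x)$.

Otherwise we may assume that, for some $m$, the pieces $x_n(m)$ are pairwise distinct. Then $\sharp(x_n\res j)\to\infty$ for every $j>m$. Let $\sigma_n$ be the block of $x_n$ beginning at the last cut which is at most $m$. Fix $k\geq m$. For all large $n$, the value $\sharp(x_n\res(k+1))$ is not taken by $h$ on $D_k$. Also, for large $n$, any block of $x_n$ beginning at a cut in $(m,k]$ has color greater than $k$, so it is empty at level $k$. Hence $\Eq(h,f_{x_n})\cap D_k\subseteq\dom\sigma_n$ for all large $n$.

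It follows that every finite subset of $C\setminus\bigcup_{k<m}D_k$ is contained in some $\dom\sigma_n$, and so has mass at most $2$. Thus $C\in\I$.
\end{proof}

\subsection{Maximality}

Call $u\in T$ \textbf{ready} if $|u|$ is a cut of $u$. The empty word is ready.

\begin{lem}\label{lem:extension}
Let $u\in T$ be ready, and suppose that $h\res X$ avoids $\E$ modulo $\I$. Then $u$ has a ready extension $v\in T$ whose block beginning at $|u|$ is complete and is a restriction of $h\res X$.
\end{lem}

\begin{proof}
Put
\[
t=\sharp(u),\qquad\delta=2^{-t},\qquad L=2^t,\qquad G=2^{2L},\qquad N_k=k^4+1.
\]
Choose $k_0>|u|$ so large that
\begin{equation}\label{eq:k0}
\sum_{k\geq k_0}\bigl(k^{-2}+(2N_k+1)2^{-k}\bigr)\leq\delta/4.
\end{equation}

\smallskip
\emph{The fractional block.} Let $\K$ be the closure of $\{\Eq(h,f):f\in\E\}$, together with $\emptyset$ and the sets $D_k$. This family is compact. By Lemma \ref{lem:traces} and Proposition \ref{prop:closed_ed}, distinct members of $\K$ intersect in a set from $\I$, and finitely many members cannot cover $X$ modulo $\I$. Lemma \ref{lem:fractional} gives $p:\omega\to[0,1]$, supported on a finite subset of $X\cap\bigcup_{k\geq k_0}D_k$, such that
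\begin{equation}\label{eq:p}
\mu_p(\omega)=2G,\qquad\mu_p(D_k)<\delta/4,\qquad\mu_p(\Eq(h,f))<\delta/4
\end{equation}
for all $k\in\omega$ and $f\in\E$.

\smallskip
\emph{The sizes of the pieces.} For $k\geq k_0$, let $n_k$ be the largest member of $S_t$ which is at most $p(D_k)-2N_k$, and let $n_k=0$ if there is none. The least member of $S_t$ is below $G$, and consecutive members have ratio $G$. Hence $n_k\geq p(D_k)/G-(2N_k+1)$. By \eqref{eq:k0} and \eqref{eq:p},
\[
\sum_{k\geq k_0}2^{-k}n_k\geq2-\delta/4>1.
\]
Let $k_1$ be least such that $\sum_{k=k_0}^{k_1}2^{-k}n_k\geq1$, and let $H=\{k\in[k_0,k_1]:n_k\neq0\}$. Since $2^{-k}n_k\leq\mu_p(D_k)<\delta/4$, we have
\begin{equation}\label{eq:mass}
1\leq\sum_{k\in H}2^{-k}n_k\leq2.
\end{equation}

We next bound the overlap which a block of larger color can have with any block of these sizes.

\begin{claim}\label{claim:bessel}
There are numbers $\gamma_c\geq0$, for $c>t$, such that
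\begin{enumerate}
\item $\sum_{c>t}\gamma_c^2\leq(\delta/4)^2$;
\item if $\sigma$ is a block of color $c>t$ in a regular word, then
\[
\sum_{k\in H}2^{-k}\min\{n_k,|D_k\cap\dom\sigma|\}\leq\gamma_c.
\]
\end{enumerate}
\end{claim}

\begin{claimproof}{\ref{claim:bessel}}
For $k\in H$ write $n_k=2^{j_k}$, where $j_k\in R_t$. Define $\gamma_c\geq0$ by
\[
\gamma_c^2=2\sum_{k\in H}2^{-k}n_k\,2^{-\dist(j_k,R_c)}.
\]
The number $j_k$ is an odd multiple of $L$. The sets $R_c$ with $c>t$ are pairwise disjoint and consist of even multiples of $L$. Therefore
\[
\sum_{c>t}2^{-\dist(j_k,R_c)}\leq\sum_{i\in\mathbb Z,\ i\text{ odd}}2^{-|i|L}\leq4\cdot2^{-L}.
\]
By \eqref{eq:mass}, $\sum_{c>t}\gamma_c^2\leq16\cdot2^{-L}$. Since $t\geq4$, we have $L\geq2t+8$, and (1) follows.

For (2), let $a_k=|D_k\cap\dom\sigma|$, so $a_k\in S_c\cup\{0\}$. If $k\in H$ and $a_k=2^j$, then
\[
\min\{n_k,a_k\}^2=a_kn_k\,2^{-|j-j_k|}\leq a_kn_k\,2^{-\dist(j_k,R_c)}.
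\]
The resulting inequality also holds when $a_k=0$. As $\sum_k2^{-k}a_k\leq2$, the Cauchy--Schwarz inequality gives (2).
\end{claimproof}

\emph{Rounding.} For $k\in H$, let $\Gamma_k=\{c>t:\gamma_c\geq k^{-2}\}$. By Claim \ref{claim:bessel}(1), $|\Gamma_k|\leq k^4$. Since $\sharp$ is injective, the family
\[
\mathcal A_k=\{D_k\}\cup\{\Eq(h,s(k)):s\text{ is a finite word},\ |s|>k,\ \sharp(s)\in\Gamma_k\}
\]
has at most $N_k$ members. For a word $s$ of length $k+1$, let
\[
\Delta_s=\{d\in D_k\setminus\dom s(k):h(d)=\sharp(s)\}.
\]
These sets are pairwise disjoint. Apply Lemma \ref{lem:rounding} to $p\res D_k$, the family $\mathcal A_k$ and the sets $\Delta_s$. The resulting set has at least $p(D_k)-2N_k\geq n_k$ elements. Shrinking it, we obtain $Z_k\subseteq X\cap D_k$ with $|Z_k|=n_k$ and
\begin{equation}\label{eq:rounded}
\mu(Z_k\cap A)\leq\mu_p(A),\qquad\mu(Z_k\cap\Delta_s)\leq\mu_p(\Delta_s)+2^{-k}
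\end{equation}
for all $A\in\mathcal A_k$ and all words $s$ of length $k+1$.

Let $v$ be the extension of $u$ of length $k_1+1$ in which $v(k)=h\res Z_k$ for $k\in H$ and all other new pieces are empty. Then $v$ is regular, and its next cut after $|u|$ is $k_1+1$. The block between these two cuts is $\tau=h\res\bigcup_{k\in H}Z_k$, and its color is $t$. In particular $v\res k_1\in T$. Since every member of $T$ extends to a branch, the following claim gives \eqref{eq:admissible}.

\begin{claim}\label{claim:admissible}
For every $x\in[T]$, we have $\mu(\Eq(\tau,f_x^t))\leq\delta$.
\end{claim}

\begin{claimproof}{\ref{claim:admissible}}
Let $H'$ be the set of $k\in H$ such that $x(k)$ is non-empty and is part of a block of color greater than $t$. Then
\begin{equation}\label{eq:split}
\Eq(\tau,f_x^t)=\bigcup_{k\in H}\bigl(Z_k\cap\Delta_{x\res(k+1)}\bigr)\ \cup\bigcup_{k\in H'}\bigl(Z_k\cap\Eq(h,x(k))\bigr).
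\end{equation}
Say that $k\in H'$ is \textbf{recorded} if $\sharp(x\res m)\in\Gamma_k$ for some $m>k$. In that case $\Eq(h,x(k))\in\mathcal A_k$.

The sets $\Delta_{x\res(k+1)}$ and $\Eq(h,x(k))$ are pairwise disjoint subsets of $\Eq(h,f_x)$. So by \eqref{eq:rounded} and \eqref{eq:p}, the first union in \eqref{eq:split} and the recorded terms of the second have total mass at most
\begin{equation}\label{eq:recorded}
\mu_p(\Eq(h,f_x))+\sum_{k\geq k_0}2^{-k}\leq\frac\delta4+\sum_{k\geq k_0}2^{-k}.
\end{equation}

Suppose that some level in $H'$ is not recorded. List in order the blocks $\sigma_1,\dots,\sigma_r$ of $x$ which have a piece at such a level. Let $c_i>t$ be the color of $\sigma_i$, and let $l_i\in H'$ be an unrecorded level of $\sigma_i$. Then $k_0\leq l_1<\dots<l_r$. For $i<r$, the block $\sigma_{i+1}$ begins at a cut $m>l_i$, and $c_{i+1}=\sharp(x\res m)$. As $l_i$ is not recorded, $c_{i+1}\notin\Gamma_{l_i}$, that is, $\gamma_{c_{i+1}}<l_i^{-2}$. By Claim \ref{claim:bessel}, the unrecorded terms of \eqref{eq:split} have total mass at most
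\begin{equation}\label{eq:unrecorded}
\sum_{i=1}^r\gamma_{c_i}\leq\gamma_{c_1}+\sum_{i=1}^{r-1}l_i^{-2}\leq\frac\delta4+\sum_{k\geq k_0}k^{-2}.
\end{equation}
By \eqref{eq:k0}, the bounds \eqref{eq:recorded} and \eqref{eq:unrecorded} add up to at most $3\delta/4$.
\end{claimproof}

Thus $v\in T$, and $v$ is as required.
\end{proof}

\begin{thm}\label{thm:main}
For every tall summable ideal $\I$ there is a closed $\I$-e.d.\ family $\E\subseteq\baire$ with the following properties.
\begin{enumerate}
\item Suppose that $\kappa<\covM$ and that $h_\alpha\res X_\alpha$ avoids $\E$ modulo $\I$ for each $\alpha<\kappa$. Then there is $f\in\E$ such that $X_\alpha\cap\Eq(h_\alpha,f)\in\I^+$ for all $\alpha<\kappa$.
\item $\E$ is VD $\I$-MED.
\end{enumerate}
\end{thm}

\begin{proof}
Take $\E$ from Definition \ref{def:tree}. It is closed and $\I$-e.d.\ by Proposition \ref{prop:closed_ed}.

(1) We may assume $\kappa\geq1$. The ready members of $T$, ordered by extension, form a countable partial order. Applying Lemma \ref{lem:extension} $n$ times shows that
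\[
\{u\text{ ready}:\mu(X_\alpha\cap\Eq(h_\alpha,f_u))\geq n\}
\]
is dense, for each $\alpha<\kappa$ and $n\in\omega$. The union of a filter meeting all these sets is a branch $x\in[T]$, and $f=f_x$ works.

(2) Let $h\in\baire$ and $X\in\I^+$. If $h\res X$ avoids $\E$ modulo $\I$, use (1). Otherwise finitely many sets $\Eq(h,f)$ cover $X$ modulo $\I$, and one of them meets $X$ in a positive set.
\end{proof}

\section{Ideals without Analytic Van Douwen Families}

In the family just constructed, a block can begin only at a level larger than the code of all earlier values. Rapidly growing functions are therefore caught on sets which are spread very thinly. We now show that some thinness of this kind is unavoidable.

Fix a partition $\langle B_n:n\in\omega\rangle$ of $\omega$ into finite sets and an auxiliary ultrafilter $\mathcal V$ on $\omega$. A finite set $s\subseteq\omega$ is \textbf{free} for $Z\subseteq\baire$ if
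\[
\{v\in\omega:\exists f\in Z\ \forall d\in s\ f(d)=v\}\in\mathcal V.
\]
Freeness is preserved by shrinking $s$ and by enlarging $Z$. If $s$ is free for both $Z$ and $Z'$, then $s\subseteq\Eq(f,f')$ for some $f\in Z$ and $f'\in Z'$. The next lemma is a pruning argument in the spirit of T\"ornquist \cite{Tor}.

\begin{lem}\label{lem:kernel}
For $m\in\omega$, let $\mathcal H_m$ be a family of infinite subsets of $\omega$ closed under finite changes. Let $\E\subseteq\baire$ be analytic, and suppose that for every $h\in\baire$ there is $f\in\E$ with $\Eq(h,f)\in\bigcup_m\mathcal H_m$. Then there are $m\in\omega$, a non-empty Polish space $W$ and a continuous map $\pi:W\to\E$ such that, for every non-empty open $O\subseteq W$,
\begin{enumerate}
\item $\pi[O]$ is uncountable;
\item there is $X\in\mathcal H_m$ such that $X\cap B_n$ is free for $\pi[O]$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
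Call $Z\subseteq\baire$ $m$-thin if there is no $X\in\mathcal H_m$ such that every $X\cap B_n$ is free for $Z$. Singletons are $m$-thin, and so are subsets of $m$-thin sets. Call $Z$ $m$-small if it is a countable union of $m$-thin sets.

Suppose that for each $m$ we have $\E=\bigcup_iZ_{m,i}$ with every $Z_{m,i}$ being $m$-thin. By intersecting finitely many members of $\mathcal V$, choose $v_n$ with the following property: if $m,i\leq n$ and $s\subseteq B_n$ is not free for $Z_{m,i}$, then no member of $Z_{m,i}$ is constantly $v_n$ on $s$. Let $h$ take the value $v_n$ on $B_n$. There are $m,i$ and $f\in Z_{m,i}$ with $X=\Eq(h,f)\in\mathcal H_m$. Then $X\cap B_n$ is free for $Z_{m,i}$ whenever $n\geq m,i$. Deleting finitely many points from $X$, we contradict the thinness of $Z_{m,i}$.

So we can fix $m$ such that $\E$ is not $m$-small. Take a continuous surjection $\pi:\baire\to\E$, and let $W$ be the complement of the union of all basic open sets with $m$-small image. The deleted set has $m$-small image. Hence $W$ is closed and non-empty, and no non-empty relatively open subset of $W$ has $m$-small image. This gives (1) and (2).
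\end{proof}

\begin{prop}\label{prop:thin}
Let $\varphi$ be a lower semicontinuous submeasure on $\omega$ and $\U$ an ultrafilter. Suppose that $\E$ is an analytic $\U^*$-MED family and that $\varphi(\Eq(f,g))<\infty$ for all distinct $f,g\in\E$. Then for every partition $\langle B_n:n\in\omega\rangle$ of $\omega$ into finite sets there is $X\in\U$ with $\sup_n\varphi(X\cap B_n)<\infty$.
\end{prop}

\begin{proof}
Suppose not, and apply Lemma \ref{lem:kernel} with $\mathcal H_m=\U$ for all $m$. For each $N$, the set
\[
G_N=\{(a,a')\in W^2:\varphi(\Eq(\pi(a),\pi(a')))>N\}
\]
is open. To see that it is dense, let $O,O'\subseteq W$ be non-empty and open, with witnesses $X,X'\in\U$ from Lemma \ref{lem:kernel}(2). For some $n$, the set $s=X\cap X'\cap B_n$ has $\varphi(s)>N$. It is free for both $\pi[O]$ and $\pi[O']$, so $G_N$ meets $O\times O'$.

The pairs with $\pi(a)\neq\pi(a')$ form a non-empty open set. By the Baire category theorem, one such pair belongs to every $G_N$. This contradicts the assumption on $\E$.
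\end{proof}

\begin{thm}\label{thm:negative}
If some restriction of an ideal $\J$ is a fragmented ideal or a density ideal, then there is no analytic VD $\J$-MED family in $\baire$.
\end{thm}

\begin{proof}
Restricting all members of an analytic VD family to a positive set gives an analytic VD family for the restricted ideal. So we may assume that $\J$ itself is fragmented or a density ideal. Suppose that $\E$ is analytic and VD $\J$-MED. In each case we derive a contradiction in a forcing extension with no new reals, where $\E$ is still analytic.

\smallskip
\emph{Fragmented ideals.} Write $\J=\{X:\varphi(X)<\infty\}$, where $\varphi(X)=\sup_n\varphi_n(X\cap B_n)$. Force with the $\sigma$-closed order $\mathcal P(\omega)/\J$, and let $\U\subseteq\J^+$ be the generic ultrafilter. By VD maximality and genericity, $\E$ is $\U^*$-MED. Every $X\in\U$ has $\sup_n\varphi(X\cap B_n)=\infty$, contrary to Proposition \ref{prop:thin}.

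\smallskip
\emph{Density ideals.} As $\J$ is proper, there is $\varepsilon>0$ with $\nu_n(B_n)\geq\varepsilon$ for infinitely many $n$. For each such $n$, take a minimal subset of $B_n$ of measure at least $\varepsilon$. It is a singleton or has measure less than $2\varepsilon$. Restricting to the union of these sets and normalizing, we may assume that each $\nu_n$ is a probability measure.

Force with $\mathcal P(\omega)/\Fin$, let $\mathcal G$ be the generic ultrafilter, and put
\[
\mathcal H_m=\bigl\{X:\{n:\nu_n(X\cap B_n)\geq1/(m+1)\}\in\mathcal G\bigr\}.
\]
For every infinite $A\subseteq\omega$, the set $\bigcup_{n\in A}B_n$ is $\J$-positive. So VD maximality and genericity give the hypothesis of Lemma \ref{lem:kernel}. Take $m,W,\pi$ from that lemma, and let $r=2(m+1)$.

For $N\in\omega$, let $G_N$ be the open set of all $\langle a_i:i<r\rangle\in W^r$ such that
\[
\nu_n\bigl(B_n\cap\Eq(\pi(a_i),\pi(a_j))\bigr)\geq r^{-2}\quad\text{for some $n\geq N$ and $i<j<r$}.
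\]
We check that $G_N$ is dense. Let $O_i\subseteq W$ be non-empty and open for $i<r$, with witnesses $X_i\in\mathcal H_m$. For some $n\geq N$ we have $\sum_{i<r}\nu_n(X_i\cap B_n)\geq2$. By inclusion--exclusion, $\sum_{i<j}\nu_n(X_i\cap X_j\cap B_n)\geq1$. So one of the sets $X_i\cap X_j\cap B_n$ has measure at least $r^{-2}$. It is free for both $\pi[O_i]$ and $\pi[O_j]$, and hence $G_N$ meets $\prod_{i<r}O_i$.

By the Baire category theorem, some tuple with pairwise distinct images under $\pi$ lies in every $G_N$. Two of these images agree on a $\J$-positive set, a contradiction.
\end{proof}

\begin{cor}
Let $\J$ be a summable ideal, a density ideal or a fragmented ideal. The following are equivalent.
\begin{enumerate}
\item There is an analytic VD $\J$-MED family in $\baire$.
\item There is a closed VD $\J$-MED family in $\baire$.
\item $\J$ is a tall summable ideal.
\end{enumerate}
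\end{cor}

\begin{proof}
Theorem \ref{thm:main} shows that (3) implies (2), and (2) trivially implies (1). A summable ideal which is not tall has a restriction isomorphic to $\Fin$, so (1) implies (3) by Theorem \ref{thm:negative}.
\end{proof}

\section{Ultrafilter Maximality}

For an $F_\sigma$ ideal and under $\mathfrak p=\mathfrak c$, every VD family is maximal for some ultrafilter \cite[Corollary 5.5 and Lemma 4.23]{HLZ}. Strong maximality allows us to weaken this assumption for our family.

\begin{thm}\label{thm:ppoint}
Assume $\covM=\mathfrak c$. Let $\I$ be a tall summable ideal, and let $\E$ be the closed family from Theorem \ref{thm:main}. Suppose that $\mathcal B\subseteq\I^+$ is closed under finite intersections and $|\mathcal B|<\mathfrak c$. Then there is a $P$-point $\U\supseteq\mathcal B\cup\I^*$ such that $\E$ is $\U^*$-MED.
\end{thm}

\begin{proof}
We may assume $\omega\in\mathcal B$. The following claim is the step of a recursion.

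\begin{claim}\label{claim:step}
Let $\mathcal C\subseteq\I^+$ be closed under finite intersections, with $|\mathcal C|<\mathfrak c$, and let $h\in\baire$. There is $f\in\E$ such that $X\cap\Eq(h,f)\in\I^+$ for all $X\in\mathcal C$.
\end{claim}

\begin{claimproof}{\ref{claim:step}}
Otherwise, for each $f\in\E$ choose $X_f\in\mathcal C$ with $X_f\cap\Eq(h,f)\in\I$. If $X\in\mathcal C$ and $F\subseteq\E$ is finite, then $X\cap\bigcap_{f\in F}X_f$ is a positive subset of $X$ which meets $\bigcup_{f\in F}\Eq(h,f)$ in a member of $\I$. Thus $h\res X$ avoids $\E$ modulo $\I$ for every $X\in\mathcal C$. Now Theorem \ref{thm:main}(1) gives an $f$ as in the claim, a contradiction.
\end{claimproof}

Enumerate $\baire$ as $\{h_\alpha:\alpha<\mathfrak c\}$. Start with $\mathcal B$. At stage $\alpha$, apply Claim \ref{claim:step} to $h_\alpha$, add the resulting set $\Eq(h_\alpha,f)$, and close under finite intersections. Take unions at limit stages. The family at stage $\alpha$ has size at most $|\mathcal B|+|\alpha|+\aleph_0<\mathfrak c$, so the recursion continues through $\mathfrak c$. Extend the final family together with $\I^*$ to an ultrafilter $\U$. Every function agrees with a member of $\E$ on a set in $\U$. This member is unique, since $\E$ is $\I$-e.d.\ and $\I^*\subseteq\U$.

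That $\U$ is a $P$-point follows as in \cite[Proposition 5.15]{HLZ}, and we include the argument. Let $\langle P_n:n\in\omega\rangle$ partition $\omega$ into sets outside $\U$. Choose distinct $f_n\in\E$, and let $h$ agree with $f_n$ on $P_n$. Take $f\in\E$ with $B=\Eq(h,f)\in\U$. If $f=f_n$ for some $n$, delete $P_n$ from $B$. Then $B\cap P_n\in\I$ for all $n$. Since $\I$ is a $P$-ideal, some $A\in\I$ almost contains each $B\cap P_n$. The set $B\setminus A$ belongs to $\U$ and has finite intersection with every $P_n$.
\end{proof}

By \cite[Lemma 4.23]{HLZ}, under $\covM=\mathfrak c$ the closed family $\E$ is therefore also finite-section productive modulo $\I$. For $\Fin$, no analytic family has this property \cite[Theorem 4.28]{HLZ}.

Ketonen showed that $\mathfrak d=\mathfrak c$ suffices for the existence of $P$-points \cite{Ket}. It does not suffice for Theorem \ref{thm:ppoint}.

\begin{thm}\label{thm:character}
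If $\U$ is a $P$-point and there is an analytic $\U^*$-MED family, then $\U$ has character at least $\mathfrak d$.
\end{thm}

\begin{proof}
Let $\E$ be such a family. The ideal generated by $\Fin$ and the sets $\Eq(f,g)$, for distinct $f,g\in\E$, is analytic and disjoint from $\U$. By Facts \ref{fact:zap} and \ref{fact:mazur}, there is a lower semicontinuous submeasure $\varphi$ which is finite on this ideal and infinite on every member of $\U$.

Suppose that $\U$ has a base $\mathcal B$ of size less than $\mathfrak d$. For $X\in\mathcal B$, let $e_X(n)$ be the least $m$ with $\varphi(X\cap[0,m))>n^2$. The functions $e_X$ do not form a dominating family. So there is a strictly increasing $g$ with $g(0)=0$ such that, for each $X\in\mathcal B$, we have $g(n)\geq e_X(n)$ for infinitely many $n$. Let $B_i=[g(i),g(i+1))$. If $g(n)\geq e_X(n)$, then subadditivity gives $i<n$ with $\varphi(X\cap B_i)>n$. Hence $\sup_i\varphi(X\cap B_i)=\infty$ for every $X\in\U$. This contradicts Proposition \ref{prop:thin}.
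\end{proof}

\begin{cor}
The statement ``there are a $P$-point $\U$ and an analytic $\U^*$-MED family in $\baire$'' is independent of $\mathsf{ZFC}+\mathfrak d=\mathfrak c$. Under $\mathsf{CH}$ or Martin's Axiom it holds with a closed family, and it fails in the Miller model.
\end{cor}

\begin{proof}
Both $\mathsf{CH}$ and Martin's Axiom imply $\covM=\mathfrak d=\mathfrak c$, so Theorem \ref{thm:ppoint} applies. For the Miller model, use Theorem \ref{thm:character} and Fact \ref{fact:miller}.
\end{proof}

\section{Questions}

The construction in Section \ref{sec:main} relies on the additivity of $\mu$, both in the separation argument and in the rounding. We do not know whether Theorem \ref{thm:negative} describes the only obstruction for $F_\sigma$ ideals.

\begin{qst}
Does every $F_\sigma$ ideal with no fragmented restriction admit an analytic Van Douwen family?
\end{qst}

Our coding also needs the set of values to be countable.

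\begin{qst}
Is it consistent that, for some $P$-point $\U$, the hyperreal field $\mathbb R^\omega/\U$ has an analytic set of representatives?
\end{qst}

\begin{qst}
Does the conclusion of Theorem \ref{thm:ppoint} imply $\covM=\mathfrak c$?
\end{qst}

\end{document}
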